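\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,latexsym}

\newcommand{\SB}{{\mathcal{B}}}
\newcommand{\SE}{{\mathcal{E}}}
\newcommand{\SH}{{\mathcal{H}}}
\newcommand{\SM}{{\mathcal{M}}}
\newcommand{\SO}{{\mathcal{O}}}
\newcommand{\SU}{{\mathcal{SU}}}
\newcommand{\SV}{{\mathcal{V}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\st}{{\rm st}}
\newcommand{\eps}{\varepsilon}
\newcommand{\isom}{\cong}
\newcommand{\too}{\longrightarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
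\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\title[Maps between moduli spaces of Higgs bundles]{A Torelli theorem
for holomorphic maps between moduli spaces of Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14D20, 14C34, 14H60}

\begin{document}

\begin{abstract}
Let $\SM$ and $\SM'$ be moduli spaces of semistable traceless Higgs
bundles with fixed determinant, of ranks $n,n'\geq 2$ and arbitrary
degrees $d,d'$, on complex curves $X,X'$ of genus at least two.
Assume $\dim\SM'\leq\dim\SM$. We prove that if some holomorphic map
$\SM\to\SM'$ does not factor through the Hitchin map, then
$X\isom X'$, $n=n'$ and $d\equiv\pm d' \pmod n$. We describe all such
maps; the algebraic ones are isomorphisms. There is exactly one
exceptional type of target, of genus two, rank two and even degree,
and for it we construct counterexamples.
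\end{abstract}

\maketitle

\section{Introduction}

By Torelli's theorem, a curve can be recovered from its polarized
Jacobian. It can also be recovered from the moduli space
$\SU^{n,\xi}_X$ of semistable vector bundles of rank $n\geq 2$ and
determinant $\xi$. For coprime rank and degree this is due to Mumford
and Newstead \cite{MN} and to Narasimhan and Ramanan \cite{NR2}. For
any degree and genus at least three it is due to Kouvidakis and Pantev
\cite{KP}. See \cite{ABGM} for the moduli stack, and for an account of
later work, including the recovery of the degree by Alfaya and Biswas
in genus at least four.

For Higgs bundles, Biswas and G\'omez \cite{BG} proved that an
algebraic isomorphism between two moduli spaces, with the same coprime
rank and degree, forces the curves to be isomorphic. In genus at least
three, there are versions for trivial determinant \cite{BGHL} and for
other structure groups \cite{BGH}, and Baraglia \cite{Ba1} found all
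the holomorphic automorphisms of the moduli space. These results start
from an invertible map. Here we show that the curve is recovered from
a holomorphic map about which we only know that it does not contract
every compact curve, provided that the target is no larger than the
source. The closest earlier statement that we know is a theorem of
Hwang and Ramanan \cite{HR} on vector bundles: a surjective morphism
between two moduli spaces with the same rank, degree and genus
$g\geq4$ is an isomorphism. We do not use it.

Throughout, $X$ is a smooth connected complex projective curve of genus
$g\geq 2$ with canonical bundle $K$, $\xi$ is a line bundle of degree
$d$, and $n\geq 2$. We write $\SM=\SM^{n,\xi}_X$ for the moduli space
of semistable pairs $(E,\varphi)$, with $E$ of rank $n$ and determinant
$\xi$, and $\varphi:E\to E\otimes K$ of trace zero. Its dimension is
$2N$, where $N=(n^2-1)(g-1)$. The characteristic polynomial of
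$\varphi$ defines the Hitchin map
$$
h:\SM\too\SH=\bigoplus_{i=2}^n H^0(X,K^i),
$$
and $h^{-1}(0)$ is the nilpotent cone. We call $\SM$
\textit{exceptional} if $g=n=2$ and $d$ is even. This never happens in
the coprime case. Primed symbols refer to a second moduli space
$\SM'=\SM^{n',\xi'}_{X'}$.

There are two standard kinds of symmetries of $\SM$. The group $\CC^*$
acts by $t\cdot(E,\varphi)=(E,t\varphi)$. Also, a holomorphic $1$-form
$\beta$ on $\SH$ gives, through the symplectic form, a vector field
along the fibers of $h$. Its flow at time one is a biholomorphism
$\tau_\beta$ of $\SM$.

\begin{theorem}
\label{torelli}
Assume that $\dim\SM'\leq\dim\SM$, and let $f:\SM\to\SM'$ be a
holomorphic map that does not factor through $h$. Then one of the
following holds.
\begin{enumerate}
\item We have $X\isom X'$, $n=n'$ and $d\equiv\pm d'\pmod n$, and
\begin{equation}
\label{form}
f(z)=u(h(z))\cdot G(\tau_\beta(z)).
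\end{equation}
Here $u$ is a holomorphic function without zeros on $\SH$, $\beta$ is
a holomorphic $1$-form on $\SH$, and $G:\SM\to\SM'$ is an algebraic
isomorphism extending the cotangent lift of an isomorphism
$\SU^{n,\xi}_X\to\SU^{n',\xi'}_{X'}$. If $f$ is algebraic, then it is an
isomorphism.
\item The space $\SM'$ is exceptional, $g=n=2$, and $f(\SM)$ is an
irreducible component of the nilpotent cone of $\SM'$.
\end{enumerate}
Case {\rm (2)} occurs for every pair of curves of genus two, with $\xi$
and $\xi'$ trivial.
\end{theorem}

Conversely, the conditions on $(X,n,d)$ in (1) give an isomorphism
$\SM\isom\SM'$, by tensoring and dualizing. The following consequences
hold with no exception.

\begin{corollary}
\label{cor}
{\rm (i)} If $\dim\SM=\dim\SM'$, every dominant morphism $\SM\to\SM'$
is an isomorphism. One exists if and only if $X\isom X'$, $n=n'$ and
$d\equiv\pm d'\pmod n$.

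{\rm (ii)} If $\SM\times S$ and $\SM'\times S'$ are biholomorphic for
some nonempty Stein spaces $S$ and $S'$, then $\SM$ and $\SM'$ are
isomorphic as algebraic varieties.
\end{corollary}

The hypothesis of Theorem \ref{torelli} cannot be weakened to
$\dim\SM'\leq C\dim\SM$ for any constant $C>1$. Indeed, adding the
summand $(\SO_X,0)$ gives maps $\SM^{n,\SO}_X\to\SM^{n+1,\SO}_X$, and
the ratio of the dimensions tends to $1$. When
$\dim\SM'=2\dim\SM$ even the conclusion $X\isom X'$ fails, as pullback
by an \'etale double cover shows. We do not know whether this one
conclusion survives for $\dim\SM<\dim\SM'<2\dim\SM$. There is no
version for rational maps, since in the coprime case $\SM$ is a
rational variety by \cite{KS}.

\medskip
\noindent\textbf{Outline of the proof.}
All compact curves in $\SM$ are numerically proportional. It follows
that $f$ is finite on every fiber of $h$, and that the two moduli
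spaces have the same dimension (Lemma \ref{finite}).

First suppose that $f$ takes values in a component $Z$ of the
nilpotent cone. Then $Z$ is a finite image of $\SU^{n,\xi}_X$, and also
of a Prym variety. The first fact makes $Z$ unirational. The second
makes the tautological classes of degree three vanish on $Z$. Unless
$\SM'$ is exceptional, no component has both properties (Proposition
\ref{nilpotent}).

In the remaining case we use the Liouville forms $\lambda$ and
$\lambda'$. We have
$$
f^*\lambda'=(u\circ h)\,\lambda+h^*\eta
$$
for a function $u$ and a $1$-form $\eta$ on $\SH$. The main point is
that $u$ has no zeros (Proposition \ref{unit}). A zero would make the
homology class of a smooth Hitchin fiber of $\SM'$ proportional to that
of a single component of the nilpotent cone, and this is false.

We can then divide $f$ by $u$, and remove $\eta$ with a flow
$\tau_\beta$. The resulting map preserves the Liouville forms, so it is
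$\CC^*$-equivariant and unramified, and we deduce that it is an
isomorphism. Finally, we read off the curve from the discriminant in
$\SH$, as in \cite{BGM}, and the degree from the cohomology of the
moduli space of stable bundles.

\section{Preliminaries}

We collect the facts that we need; general references are \cite{Hi1},
\cite{Hi2}, \cite{BNR}, \cite{Ni}, \cite{Fa} and \cite{Si}. Homology
and cohomology have rational coefficients. We put
$\SU=\SU^{n,\xi}_X$, and a subscript ``st'' denotes the stable locus.

The variety $\SM$ is irreducible and normal. The open set $\SM_\st$ is
smooth, its complement has codimension at least two, and it has a
symplectic form $\omega$ of weight one for $\CC^*$. Let $\eps$ be the
vector field generating the action. The \textit{Liouville form}
$\lambda=i_\eps\omega$ satisfies $d\lambda=\omega$, and it is the
tautological form on the open subset $T^*\SU_\st$. The field $\eps$
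projects to a vector field $\bar\eps$ on $\SH$, whose only zero is the
origin.

The map $h$ is projective and surjective, with connected fibers of
pure dimension $N$. So holomorphic functions on $\SM$ come from $\SH$.
A point $s\in\SH$ defines a spectral curve $\pi:X_s\to X$, with
$\pi_*\SO_{X_s}=\bigoplus_{i=0}^{n-1}K^{-i}$. Let $\SH^\circ$ be the
open set where $X_s$ is smooth, and let $\Delta$ be its complement. Over
$\SH^\circ$ all points are stable and $h$ is smooth. The fiber $P_s$ is
Lagrangian, and is a translate of the Prym variety of $\pi$.

The fibers of $h$, counted with their intersection multiplicities, are
homologous \cite[\S7.1, \S10.1]{Fu}. Thus for every $s\in\SH$ the class
$[P]$ of a smooth fiber satisfies
\begin{equation}
\label{cycle}
[P]=\sum_C m_C[C]\ \in H_{2N}(\SM),\qquad m_C>0,
\end{equation}
where $C$ runs over the irreducible components of $h^{-1}(s)$. Since
$h$ is proper and $\CC^*$ contracts $\SH$, the inclusion of the
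nilpotent cone in $\SM$ is an isomorphism on homology. Hence the
components of the nilpotent cone form a basis of $H_{2N}(\SM)$.

One of these components is $\SU$, which is unirational. Let
$\SV\subset\SM$ be the open set where the underlying bundle is
semistable. Letting $t\to0$ retracts $\SV$ onto $\SU$. A general
$E\in\SU_\st$ is very stable \cite{La}, that is, it has no nonzero
nilpotent Higgs field. For such $E$ the restriction
$h_E:T^*_E\SU_\st\to\SH$ of $h$ is finite and surjective.

When $g=n=2$ we will use the following description (\cite{Hi1},
\cite{NR1}, \cite{FM}).
\begin{itemize}
\item If $d$ is odd, the fixed locus of $\CC^*$ is the disjoint union
of $\SU$ and a curve. The set $\SM\setminus\SV$, which flows to this
curve, has dimension $4$.
\item If $d$ is even, then $\SU\isom\PP^3$, and $\SU\setminus\SU_\st$ is
the Kummer quartic of $J(X)$. The set $\SM\setminus\SV$ consists of the
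$16$ Hitchin sections of $h$. They are disjoint and lie in $\SM_\st$,
and their origins are the only isolated fixed points. The singular
locus is $\SM\setminus\SM_\st$, and blowing it up gives a
$\CC^*$-equivariant symplectic resolution.
\end{itemize}
In general, the complement of $T^*\SU_\st$ in $\SM$ has codimension at
least $(n-1)(g-1)$ (\cite[Theorem II.6]{Fa}, \cite[Lemma 2.1]{ABGM}).
By the description above, it has codimension at least two whenever
$\SM$ is not exceptional.

Let $\SB$ be the smooth stack of rank $n$ bundles $E$ with an
isomorphism $\det E\isom\xi$. It is simply connected, and its
cohomology is the free graded commutative algebra on the K\"unneth
components of the universal classes $c_2,\ldots,c_n$ (\cite{AB},
\cite{HS}). In particular, the cohomology is pure, the Betti numbers
depend only on $g$ and $n$, and $b_2=1$. The stable locus $\SB_\st$ is a
$\mu_n$-gerbe over $\SU_\st$.

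The bundle $\End\SE$ of endomorphisms of the local universal bundles
exists globally on $\SM_\st\times X$. We denote by
$$
\psi\in H^3(\SM_\st)\otimes H^1(X)
$$
the indicated K\"unneth component of $c_2(\End\SE)$.

\begin{lemma}
\label{codim}
Let $e$ be the distance from $d$ to $n\ZZ$. The codimension of
$\SB\setminus\SB_\st$ in $\SB$ is
$$
c=(n-1)(g-1)+e,
$$
except that $c=4$ if $(g,n,e)=(2,4,2)$. If $\SM$ is not exceptional,
then $\SU_\st$ and $\SM_\st$ are simply connected, $b_2(\SU_\st)=1$,
and $\psi$ is nonzero on $\SU_\st$.
\end{lemma}

\begin{proof}
A bundle is not stable if and only if it has a subbundle $F$ of rank
$0<r<n$ and degree $k$ with $nk\geq rd$. By Riemann--Roch, the stack of
such pairs $F\subset E$ has dimension $N-r(n-r)(g-1)-(nk-rd)$. Its map
to $\SB$ is representable. It is unramified at a general point, where
$F$ and $E/F$ are stable and $\Hom(F,E/F)=0$. Hence $c$ is the minimum
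of $r(n-r)(g-1)+nk-rd$. The ranks $1$ and $n-1$ together give
$(n-1)(g-1)+e$. The other ranks give at least $2(n-2)(g-1)$. This is
smaller only if $(g,n,e)=(2,4,2)$, and then it is attained.

If $\SM$ is not exceptional, then $c\geq2$. So passing from $\SB$ to
$\SB_\st$ does not change $\pi_1$ or $H^2$, and it is injective on
$H^3$. This gives the statements on $\SU_\st$, because
$c_2(\End\SE)=2n\,c_2(\SE)$ on $\SB\times X$. Finally,
$\pi_1(\SM_\st)$ is a quotient of $\pi_1(T^*\SU_\st)$.
\end{proof}

\begin{lemma}
\label{sss}
In every fiber of $h$, the complement of $\SM_\st$ has codimension at
least $1$. It has codimension at least $3$ if $\SM$ is not exceptional.
\end{lemma}

\begin{proof}
A point of this complement is a sum of two semistable Higgs bundles of
slope $d/n$, of ranks $r$ and $n-r$. There are finitely many choices for
their characteristic polynomials. In rank $r$, with no condition on the
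determinant, the Hitchin fibers have dimension $r^2(g-1)+1$. Fixing the
product of the two determinants lowers the dimension by $g$. We obtain
dimension at most $N-2r(n-r)(g-1)+1$. This is at most $N-3$ unless
$g=n=2$. In that case it is $N-1$, and the locus is empty if $d$ is odd.
\end{proof}

\begin{lemma}
\label{numerical}
Let $\theta\in H^2(\SM)$ be an ample class. For each
$\kappa\in H^2(\SM)$ there is $k\in\QQ$ such that
$\kappa\cdot C=k\,\theta\cdot C$ for all compact curves $C\subset\SM$.
\end{lemma}

\begin{proof}
There is a Zariski open set $U\subset\SM$ with $b_2(U)=1$ whose
complement has codimension at least two. Take $U=\SV$ in the
exceptional case, and $U=T^*\SU_\st$ otherwise.

We claim that a class vanishing on $U$ has degree zero on all compact
curves. Let $\rho:\wt\SM\to\SM$ be a projective resolution, which is an
isomorphism over $\SM_\st$. The pullback of the class vanishes on
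$\rho^{-1}(U\cap\SM_\st)$, so it is the class of a $\rho$-exceptional
$\QQ$-divisor. This divisor has degree zero on the curves contracted by
$\rho$, hence it is zero by the negativity lemma
\cite[Lemma 3.39]{KM}. This proves the claim. It follows that
$\theta|_U\neq0$. Now choose $k$ with $(\kappa-k\theta)|_U=0$ and apply
the claim again.
\end{proof}

\begin{lemma}
\label{finite}
Let $f$ be as in Theorem \ref{torelli}. Then $h'\circ f=\bar f\circ h$
for a holomorphic map $\bar f:\SH\to\SH'$. We have $N=N'$, and $f$ maps
each component of $h^{-1}(s)$ finitely onto a component of
$h'^{-1}(\bar f(s))$.
\end{lemma}

\begin{proof}
The map $\bar f$ exists because functions on $\SM$ come from $\SH$.
Apply Lemma \ref{numerical} to the pullback of an ample class on
$\SM'$. If $k=0$, then $f$ contracts all compact curves. It is then
constant on the fibers of $h$, and factors through $h$. So $k\neq0$,
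and $f$ contracts no compact curve. Hence it is finite on each fiber,
which gives $N\leq N'$. The reverse inequality was assumed.
\end{proof}

Put $\SH_n=H^0(K^n)\subset\SH$ and $\Delta_n=\Delta\cap\SH_n$. The set
$\Delta_n$ consists of the sections with a multiple zero. If
$(g,n)\neq(2,2)$, then $K^n$ is very ample, and $\Delta_n$ is the cone
over the dual variety of $X\subset\PP(\SH_n^*)$. It is then an
irreducible hypersurface, whose general member has one double zero, the
other zeros being simple.

\begin{lemma}
\label{cyclic}
If $s\in\Delta_n$ has a simple zero, then $h^{-1}(s)$ is irreducible and
contains a rational curve.
\end{lemma}

\begin{proof}
The curve $X_s$ is integral, and its normalization $\wt X_s\to X$ is
totally ramified over the simple zero. The fiber $h^{-1}(s)$ consists
of the points $L$ of the compactified Jacobian $\bar J$ of $X_s$ with
$\det\pi_*L\isom\xi$ \cite{BNR}. Line bundles are dense in $\bar J$
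\cite{AIK}. The tensor product map $h^{-1}(s)\times J(X)\to\bar J$ is
\'etale, being a base change of multiplication by $n$ on $J(X)$. So
line bundles are dense in $h^{-1}(s)$ as well.

They form a torsor under the kernel of the norm map
$$
\Pic^0(X_s)\too J(\wt X_s)\too J(X).
$$
The first arrow is surjective, and its kernel is a connected affine
group of positive dimension. The second has connected kernel, since
$\wt X_s\to X$ does not factor through a nontrivial \'etale cover. Both
assertions follow.
\end{proof}

\begin{lemma}
\label{divisor}
Every irreducible analytic hypersurface $D\subset\SH$ contains a point
$s$ such that the class of each component of $h^{-1}(s)$ in
$H_{2N}(\SM)$ is a positive multiple of $[P]$.
\end{lemma}

\begin{proof}
By (\ref{cycle}), it is enough to find a fiber whose components are all
homologous. This is clear if $D$ meets $\SH^\circ$. Otherwise $D$ is a
component of $\Delta$, so it is $\CC^*$-invariant and contains $0$. If
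$(g,n)\neq(2,2)$, then $D\cap\SH_n=\Delta_n$ for dimension reasons, and
Lemma \ref{cyclic} applies.

Let $g=n=2$. A section of $K^2$ is a product of two sections of $K$. So
$\Delta$ is the union of the cone of squares and of the six planes of
sections vanishing at a Weierstrass point. Lemma \ref{cyclic} applies
to a general point of each plane.

On the cone take $s=-\alpha^2$, where $\alpha$ has simple zeros. Then
$X_s$ is the union of two copies of $X$ meeting at two nodes. Stable
points are dense in $h^{-1}(s)$ by Lemma \ref{sss}. Every rank one
torsion free sheaf on a nodal curve deforms to a line bundle, so stable
line bundles are dense, as in the previous proof. Such a line bundle
is given by its restrictions $L_1,L_2$, with
$L_1\otimes L_2\isom\xi\otimes K$, and a gluing parameter in $\CC^*$.
Stability means $|\deg L_1-\deg L_2|<2$, and each bidegree gives an
irreducible family. So there is one component if $d$ is even. If $d$ is
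odd there are two, and they are exchanged by $-1\in\CC^*$, which acts
trivially on homology.
\end{proof}

\section{The nilpotent cone}

\begin{proposition}
\label{nilpotent}
Let $f$ be as in Theorem \ref{torelli}. If $f(\SM)$ lies in the
nilpotent cone of $\SM'$, then $\SM'$ is exceptional.
\end{proposition}

The proof rests on three lemmas. The second one uses the description
of nilpotent Higgs bundles by their kernel filtration, as in \cite{Sc}
and \cite{Bo}.

\begin{lemma}
\label{monodromy}
For $s\in\SH^\circ$, the restriction map
$H^3(h^{-1}(\SH^\circ))\to H^3(P_s)$ is zero.
\end{lemma}

\begin{proof}
The image is invariant under monodromy, and
$H^3(P_s)=\bigwedge^3H^1(P_s)$. So it suffices to see that $-1$ lies in
the Zariski closure of the monodromy group of $H^1(P_s)$. If $n=2$, the
loop $e^{2\pi it}s$ acts as the involution of $X_s$, hence as $-1$. For
$n\geq3$ we use Baraglia's theorem \cite{Ba2}: the monodromy group is
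generated by the transvections along a set of vectors that form one
orbit and span $H^1(P_s)$. Such a group is Zariski dense in the
symplectic group \cite[\S4.4]{De}.
\end{proof}

Let $(E,\varphi)$ be nilpotent, with $\varphi^r=0$ and
$\varphi^{r-1}\neq0$. Put $E_i=\ker\varphi^i$ and
$R_i=(E_i/E_{i-1})\otimes K^{1-i}$. Then $\varphi$ induces inclusions of
sheaves
\begin{equation}
\label{chain}
0=R_{r+1}\subset R_r\subset\cdots\subset R_1 .
\end{equation}

\begin{lemma}
\label{unirational}
Let $Z$ be a unirational component of the nilpotent cone of $\SM$, and
let $(E,\varphi)\in Z$ be general. Then $R_1=\cdots=R_r$. This bundle
$V$ has constant determinant, and it is a general stable bundle of its
rank and determinant.
\end{lemma}

\begin{proof}
Put $S_i=R_i/R_{i+1}$. We first show that every deformation of the
sheaves $S_i$ lifts, \'etale locally on its base, to a deformation of
the filtered Higgs bundle.

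The map from the stack of chains (\ref{chain}) to the stack of tuples
$(S_i)$ is smooth, because $\Ext^2$ vanishes on a curve. Consider next
the map from filtered Higgs bundles to chains. Let $\mathfrak n_j$ be
the sheaf of endomorphisms of $E$ sending each $E_i$ to $E_{i-j}$. The
obstructions to lifting a deformation lie in $\mathbb H^2$ of the
complex
$$
[\varphi,\cdot\,]:\mathfrak n_1\too\mathfrak n_2\otimes K .
$$
This homomorphism is generically surjective. Indeed, on graded pieces
it sends $(a_i:R_{i+j}\to R_i)_{1\leq i\leq r-j}$ to
$(\varphi a_{i+1}-a_i\varphi)_{1\leq i<r-j}$, up to powers of $K$. At
the generic point of $X$ we can solve for the $a_i$ by descending
induction, since $R_{i+j+1}\to R_{i+j}$ is injective. So the cokernel
is torsion and $\mathbb H^2=0$. Hence this map is smooth too.

The general point $(E,\varphi)$ is stable and lies on no other
component, so the lifted deformations stay in $Z$. Their filtration is
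still the kernel filtration. Since $Z$ is unirational, the rational
maps $\det S_i:Z\dashrightarrow\Pic(X)$ are constant.

Suppose that $S_j\neq0$ for some $j<r$. We can deform $S_j$ with
nonconstant determinant, by twisting it if it has positive rank, and by
moving its support otherwise. Up to a fixed power of $K$ we have
$\det E=\bigotimes_i(\det S_i)^{i}$. As $S_r$ has positive rank, we can
keep $\det E$ fixed by twisting $S_r$ at the same time. This contradicts
the constancy of $\det S_j$. Hence all the $R_i$ are equal to $S_r=V$.
The last assertion holds because all deformations of $V$ with fixed
determinant lift.
\end{proof}

\begin{lemma}
\label{psi}
Suppose that $\SM$ is not exceptional, and let $Z$ be a unirational
component of its nilpotent cone. Then there are a smooth connected
variety $T$ and a morphism $T\to Z\cap\SM_\st$ such that the pullback
of $\psi$ to $T$ is nonzero.
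\end{lemma}

\begin{proof}
Take $(E,\varphi)$ and $V$ as in Lemma \ref{unirational}, and put
$m=\rk V$. Then $n=rm$ and $d/n=\mu(V)+(r-1)(g-1)$, where $\mu$ is the
slope. Let $F\subset E$ be a $\varphi$-invariant subsheaf. Its graded
pieces are $F_i\otimes K^{i-1}$, where
$V\supset F_1\supset\cdots\supset F_r$. Writing $w_i=\rk F_i$, summation
by parts gives
\begin{equation}
\label{deficit}
\frac dn\rk F-\deg F=\sum_{i=1}^r\big(\mu(V)w_i-\deg F_i\big)
+(g-1)\sum_{i=1}^{r-1}i(r-i)(w_i-w_{i+1}).
\end{equation}
All the terms are nonnegative, because $V$ is stable.

Assume first that $m\geq2$ and that $\SM^{m,\det V}_X$ is not
exceptional. This includes the case $r=1$. Consider the graded Higgs
bundle
$$
V\otimes(\SO_X\oplus K\oplus\cdots\oplus K^{r-1}),
$$
whose Higgs field is given by the identity maps between consecutive
summands. By (\ref{deficit}) it is stable for every stable $V$. It is
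the limit of $(E,t\varphi)$ as $t\to\infty$. So it lies in $Z$ for
general $V$, and hence for all stable $V$ with that determinant. This
defines a morphism to $Z\cap\SM_\st$ from the stable locus $T$ of
$\SU^{m,\det V}_X$. The pullback of $\psi$ is $r^2$ times the
corresponding class in rank $m$, which is nonzero by Lemma \ref{codim}.

In the remaining cases $r\geq2$, and either $m=1$, or $m=g=2$ and
$\deg V$ is even. We claim that (\ref{deficit}) is at least $2$
whenever $0<\rk F<n$. If $m=1$, it is at least $(g-1)(r-1)$, and
$g=r=2$ would make $\SM$ exceptional. If $m=2$, each $i$ with $w_i=1$
contributes at least $1$ to the first sum, and the second sum is at
least $w_1-w_r$. This gives the claim in each of the cases
$w_1-w_r=0,1,2$.

We now use Hecke modifications. Choose a line subbundle $L\subset E_1$
and a line bundle quotient $L'$ of $E/E_{r-1}$. For $x\in X$, the kernel
$E^x$ of $E\to L'|_x$ is $\varphi$-invariant and contains $L$. The fiber
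$E^x|_x$ contains two distinct lines, namely $L|_x$ and the kernel
$\ell_0$ of $E^x|_x\to E|_x$. Both are invariant under the nilpotent map
$\varphi|_x$, so they span a plane $\Pi_x$ in its kernel.

For a line $\ell\subset\Pi_x$, let $E_\ell\supset E^x$ be the sheaf of
sections with at most a simple pole at $x$ in the direction $\ell$. It
is $\varphi$-invariant and has determinant $\xi$. It is stable by the
claim, since intersecting a subsheaf with $E^x$ lowers its degree by at
most one. We obtain a family $\SE$ of stable nilpotent Higgs bundles
over the ruled surface $b:T=\PP(\Pi)\to X$. The line $\ell_0$ gives
$(E,\varphi)$, which lies only on the component $Z$. So $T$ maps to $Z$.

Let $\Gamma\subset T\times X$ be the graph of $b$, and let
$\zeta=c_1(\SO_T(1))$. In $K$-theory, $\SE$ differs from the pullback of
$E$ by the class $\SO_T(-1)\otimes b^*K^{-1}-b^*L'$, pushed forward from
$\Gamma$. Hence $c_1(\SE)^2=0$ and
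$$
c_2(\End\SE)=-2n\ch_2(\SE)=2n\,[\Gamma]\cdot
\big(\zeta+b^*c_1(K\otimes L')\big).
$$
Its component in $H^3(T)\otimes H^1(X)$ is
$\pm2n\sum_i\zeta\, b^*e_i\otimes e_i^\vee$, where $(e_i)$ and
$(e_i^\vee)$ are dual bases of $H^1(X)$. This is nonzero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nilpotent}]
Since $\SM$ is irreducible, $f(\SM)$ lies in one component $Z$. By Lemma
\ref{finite}, both $\SU$ and a smooth fiber $P_s$ map finitely onto $Z$.
These maps are algebraic, as their sources are projective. So $Z$ is
unirational.

Suppose that $\SM'$ is not exceptional, and put $W=f^{-1}(\SM'_\st)$.
By Lemmas \ref{sss} and \ref{finite}, the complement of $W$ has
codimension at least $3$. Therefore $f^*\psi'$ extends from
$W\cap h^{-1}(\SH^\circ)$ to the manifold $h^{-1}(\SH^\circ)$. By Lemma
\ref{monodromy}, it vanishes on $W\cap P_s$.

Let $T\to Z\cap\SM'_\st$ be given by Lemma \ref{psi}, and let $\wt T$ be
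a resolution of a component of $T\times_ZP_s$ that dominates $T$. The
class $\psi'$ vanishes on $\wt T$, because $\wt T$ maps to $W\cap P_s$.
But $\wt T\to T$ is a proper and generically finite surjection of
manifolds, so pullback is injective on cohomology. Hence $\psi'$
vanishes on $T$, a contradiction.
\end{proof}

The next fact is well known, and it also follows quickly from the
proposition.

\begin{lemma}
\label{reducible}
The nilpotent cone is reducible. Consequently, $[P]$ is not
proportional to the class of any of its components.
\end{lemma}

\begin{proof}
If the nilpotent cone were equal to $\SU$, every point would flow into
the invariant open set $\SV$, so that $\SM=\SV$. This is false in the
exceptional case. In the other cases, the morphism
$(E,\varphi)\mapsto(E,0)$ from $\SM$ to itself would contradict
Proposition \ref{nilpotent}. The second assertion follows from
(\ref{cycle}), since the classes of the components are independent.
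\end{proof}

We now show that the exception in Proposition \ref{nilpotent} is
necessary.

\begin{proposition}
\label{example}
For any curves $X$ and $X'$ of genus two, there is a morphism
$\SM^{2,\SO}_X\to\SM^{2,\SO}_{X'}$ that is finite on every Hitchin fiber
and has image $\SU^{2,\SO}_{X'}$.
\end{proposition}

\begin{proof}
Let $\SM=\SM^{2,\SO}_X$, and let $p:\SV\to\SU\isom\PP^3$ forget the
Higgs field. The complement of $\SV$ has codimension $3$ and lies in the
smooth locus. So $p^*\SO(1)$ extends to a line bundle $A$ on $\SM$, and
its sections extend as well. By Lemma \ref{numerical}, $A$ is ample on
the fibers of $h$, so it is relatively ample.

Choose three linear forms on $\PP^3$ whose only common zero is a very
stable bundle $E$. They give sections $a_1,a_2,a_3$ of $A$. Their common
zeros lie in the union $Y$ of $T_E^*\SU_\st$ and the $16$ Hitchin
sections. These $17$ subvarieties are disjoint and isomorphic to
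$\CC^3$. They are closed, because they are finite over $\SH$. Hence
$A|_Y$ is trivial. By Serre vanishing, for large $k$ there is a section
$a_0$ of $A^k$ on $\SM$ with no zeros on $Y$. Then
$$
(a_0:a_1^k:a_2^k:a_3^k):\SM\too\PP^3\isom\SU^{2,\SO}_{X'}
$$
is a morphism. It pulls back $\SO(1)$ to $A^k$, so it is finite and
surjective on each fiber of $h$.
\end{proof}

\section{Liouville form}

In this section, functions on $\SH$ are also regarded as functions on
$\SM$. Our aim is the following statement.

\begin{proposition}
\label{unit}
Let $f$ be as in Theorem \ref{torelli}, with image not contained in the
nilpotent cone. Then, on $\SM_\st\cap f^{-1}(\SM'_\st)$,
\begin{equation}
\label{pullback}
f^*\lambda'=u\lambda+h^*\eta,
\end{equation}
where $\eta$ is a holomorphic $1$-form on $\SH$ and $u$ is a holomorphic
function on $\SH$ without zeros. If $f$ is algebraic, then $u$ is
constant.
\end{proposition}

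We begin by describing all the $1$-forms on $\SM_\st$. For $g\geq3$ this
is essentially Baraglia's classification of vector fields \cite{Ba1}.
Its key step goes back to the computation of the kernel of the
Kodaira--Spencer map in \cite{BG}. We give a proof that covers $g=2$.

\begin{lemma}
\label{forms}
Every holomorphic $1$-form $\sigma$ on $\SM_\st$ is of the form
$u\lambda+h^*\eta$, with $u$ and $\eta$ holomorphic on $\SH$. If $\sigma$
is algebraic, then $u$ is a polynomial.
\end{lemma}

\begin{proof}
Write $\sigma=i_v\omega$. The derivatives along $v$ of the components
of $h$ extend to $\SM$ by normality, so they come from $\SH$. Thus $v$
projects to a holomorphic vector field $\bar v$ on $\SH$.

Let $\gamma$ be a small integral disc of $\bar v$ in $\SH^\circ$. The
flow of $v$ trivializes the family $P_s$ over $\gamma$. We have a
decomposition of variations of Hodge structure
$$
H^1(X_s)=H^1(X)\oplus H^1(P_s).
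$$
So the periods of $X_s$ are constant along $\gamma$, and by the
classical Torelli theorem these curves are all isomorphic to one curve
$Y$. The point $s$ is determined by the covering $\pi:Y\to X$ and the
tautological section of $\pi^*K$, which has trace zero. By de Franchis'
theorem there are finitely many possible $\pi$. For each of them
$H^0(\pi^*K)=H^0(K)\oplus H^0(\SO_X)$, so the sections of trace zero
form a line. Hence $\gamma$ lies in a finite union of $\CC^*$-orbits.

It follows that $\bar v\wedge\bar\eps=0$. So $\bar v=u\bar\eps$, where
$u$ is holomorphic away from the origin, and hence on all of $\SH$. It
is a polynomial if $v$ is algebraic.

The field $v-u\eps$ is vertical. Since the smooth fibers are Lagrangian,
$\sigma-u\lambda$ vanishes on them. As they are compact and connected,
$\sigma-u\lambda=h^*\eta$ over $\SH^\circ$, for a holomorphic form
$\eta$ on $\SH^\circ$. Let $E$ be very stable. Then $h_E^*\eta$ extends
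holomorphically to $T^*_E\SU_\st$. Its trace under the finite map $h_E$
is a holomorphic form on $\SH$ that extends $(\deg h_E)\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unit}]
By Lemmas \ref{sss} and \ref{finite}, the set
$W=\SM_\st\cap f^{-1}(\SM'_\st)$ is dense in every fiber of $h$. We
claim that $f^*\lambda'$ extends from $W$ to $\SM_\st$. If $\SM'$ is not
exceptional, then $\SM_\st\setminus W$ has codimension at least $3$, and
Hartogs' theorem applies. If $\SM'$ is exceptional, then $\lambda'$
extends to its equivariant symplectic resolution. The meromorphic lift
of $f$ to this resolution is holomorphic outside codimension two, and
Hartogs' theorem applies again.

Lemma \ref{forms} now gives (\ref{pullback}), with $u$ a polynomial if
$f$ is algebraic. It remains to show that $u$ has no zeros.

We first prove that
\begin{equation}
\label{zero}
u(s)=0\quad\Longrightarrow\quad\bar f(s)=0 .
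\end{equation}
Let $C$ be a component of $h^{-1}(s)$. If $u(s)=0$, then by
(\ref{pullback}) the form $\lambda'$ restricts to zero on a dense smooth
open subset of $f(C)$. This subset has dimension $N'$, so it is
Lagrangian. Since $\lambda'=i_{\eps'}\omega'$, the field $\eps'$ is
orthogonal to it, and hence tangent to it. But $f(C)$ lies in the fiber
over $\bar f(s)$. So $\bar\eps'$ vanishes at $\bar f(s)$, which proves
(\ref{zero}). In particular, $u$ is not identically zero.

On the set $u\neq0$, define $F(z)=u(z)^{-1}\cdot f(z)$. The action map
$\CC^*\times\SM'_\st\to\SM'_\st$ pulls back $\lambda'$ to $t\lambda'$.
There is no term in $dt$, because $\lambda'(\eps')=0$. Therefore
\begin{equation}
\label{normalized}
F^*\lambda'=\lambda+h^*(\eta/u),\qquad
F^*\omega'=\omega+h^*d(\eta/u).
\end{equation}
The last form is nondegenerate along the smooth fibers, since they are
Lagrangian for $\omega$. So $F$ is a local biholomorphism at a general
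point, and its image meets $h'^{-1}(\SH'^\circ)$. As $\SH'^\circ$ is
$\CC^*$-invariant, $f$ maps some smooth fiber onto a smooth fiber.
Hence $f_*[P]$ is a positive multiple of $[P']$.

Suppose that $u$ has a zero. Then it vanishes on an irreducible analytic
hypersurface $D$. Choose $s\in D$ as in Lemma \ref{divisor}, and a
component $C$ of $h^{-1}(s)$. Then $f_*[C]$ is a positive multiple of
$[P']$. On the other hand, by (\ref{zero}), $f$ maps $C$ finitely onto a
component of the nilpotent cone. This contradicts Lemma
\ref{reducible}.
\end{proof}

We next recall the flows $\tau_\beta$ (cf. \cite{Ba1}). Given a
holomorphic $1$-form $\beta$ on $\SH$, define a vector field $v$ on
$\SM_\st$ by $i_v\omega=h^*\beta$. It extends to $\SM$ by normality. It
is vertical and $h$ is proper, so it is complete, and $\tau_\beta$ is
its flow at time one.

\begin{lemma}
\label{flow}
For every holomorphic $1$-form $\eta$ on $\SH$ there is a $\beta$ such
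that $\tau_\beta^*(\lambda+h^*\eta)=\lambda$.
\end{lemma}

\begin{proof}
We have $\lambda(v)=-\beta(\bar\eps)$. By Cartan's formula, the Lie
derivative of $\lambda$ along $v$ is $h^*(\beta-d(\beta(\bar\eps)))$.
This form is invariant under the flow, so
$$
\tau_\beta^*\lambda=\lambda+h^*\big(\beta-d(\beta(\bar\eps))\big).
$$
The function $\eta(\bar\eps)$ vanishes at the origin, and all the
coordinates of $\SH$ have weight at least two. So
$\eta(\bar\eps)=\sum_{w\geq2}q_w$, with $q_w$ homogeneous of weight $w$.
The series $q=\sum_w q_w/(w-1)$ converges on $\SH$, and it satisfies
$\bar\eps(q)-q=\eta(\bar\eps)$. Put $\beta=dq-\eta$. Then
$\beta(\bar\eps)=q$, and $\beta-d(\beta(\bar\eps))=-\eta$.
\end{proof}

\section{Torelli theorem}

\begin{proposition}
\label{iso}
Assume $N=N'$. Let $G:\SM\to\SM'$ be a holomorphic map, finite on the
fibers of $h$, such that $G^*\lambda'=\lambda$ on a dense open set. Then
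$G$ is a $\CC^*$-equivariant algebraic isomorphism. It restricts to an
isomorphism $\SU\to\SU'$, and it extends the cotangent lift of this
restriction.
\end{proposition}

\begin{proof}
The set $W=\SM_\st\cap G^{-1}(\SM'_\st)$ is dense in every fiber of $h$,
by Lemma \ref{sss}. On it we have $G^*\lambda'=\lambda$ and
$G^*\omega'=\omega$. So $G|_W$ is a local biholomorphism that takes
$\eps$ to $\eps'$. By analytic continuation $G$ is $\CC^*$-equivariant,
and so is the induced map $\bar G:\SH\to\SH'$.

If $\bar G(s)=0$ with $s\neq0$, then $G$ maps $W\cap h^{-1}(\CC^*s)$ into
the nilpotent cone. This is impossible, because that set has dimension
$N+1$. So $\bar G$ is a weighted homogeneous map that vanishes only at
the origin, and hence it is finite. It follows that $G$ is finite and
surjective.

The map $G^{-1}(\SM'_\st)\to\SM'_\st$ has connected normal source and
smooth target, and it is unramified outside codimension two. By purity
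of the branch locus it is an unramified covering. If $\SM'$ is not
exceptional, its degree is one by Lemma \ref{codim}. If $\SM'$ is
exceptional, the $16$ isolated fixed points in $\SM'_\st$ have
$16\deg G$ preimages, and these are isolated fixed points. But $N=3$
forces $g=n=2$, so $\SM$ has at most $16$ such points. Again the degree
is one. Since $\SM'$ is normal, $G$ is a biholomorphism.

For general $z$, the limit of $t\cdot z$ as $t\to0$ is a general point
of $\SU$, and the limit of $t\cdot G(z)$ lies in $\SU'$. So $G$ restricts
to an isomorphism $G_0:\SU\to\SU'$, which is algebraic because these
varieties are projective. Over a dense open subset, $G$ commutes with
the projections of the cotangent bundles and preserves their
tautological forms. Hence it is the cotangent lift of $G_0$. Being
birational and biholomorphic, $G$ is an algebraic isomorphism.
\end{proof}

In the next proof, the use of the dual variety to recover the curve
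comes from \cite{BGM}.

\begin{proposition}
\label{invariants}
If there is a map $G$ as in Proposition \ref{iso}, then $X\isom X'$,
$n=n'$ and $d\equiv\pm d'\pmod n$.
\end{proposition}

\begin{proof}
The map $\bar G:\SH\to\SH'$ is an equivariant isomorphism. The largest
weight on the tangent space at the origin is $n$. So $n=n'$, and then
$g=g'$.

Let $g=n=2$. The parity of $d$ is determined by whether $\SM$ is smooth.
If $d$ is odd, then $\SU\isom\SU'$ implies $X\isom X'$ by \cite{MN}. If
$d$ is even, then $G$ preserves the singular loci, so it gives a
projective equivalence between the two Kummer quartics. It is classical
that such a quartic determines its curve.

Now let $(g,n)\neq(2,2)$. The subspace $\SH_n$ is the fixed locus of the
$n$-th roots of unity, and it has a single weight. So $\bar G$ restricts
to a linear isomorphism $\SH_n\to\SH'_n$. By Lemma \ref{cyclic}, the
fiber over a general point of $\Delta_n$ contains a rational curve,
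while a Prym variety does not. Therefore $\bar G(\Delta_n)=\Delta'_n$.
These are the cones over the dual varieties of $X$ and $X'$, and
biduality gives $X\isom X'$.

It remains to recover the integer $e$ of Lemma \ref{codim}. As $\SU_\st$
is the smooth locus of $\SU$ \cite{NR1}, we have
$\SU_\st\isom\SU'_\st$. Consider the weighted Euler characteristics
$$
\chi_w=\sum_i(-1)^i\dim\operatorname{Gr}^W_wH^i .
$$
Let $Y=\SB\setminus\SB_\st$, of codimension $c$. The group $H^i_Y(\SB)$
has weights at least $i$, and it vanishes for $i<2c$. For $i=2c$ it is
nonzero and pure of weight $2c$. (In any bounded range of degrees, $\SB$
can be replaced by an open substack of finite type.) By the long exact
sequence of cohomology with supports, $2c$ is the least $w$ such that
$\chi_w(\SU_\st)\neq\chi_w(\SB)$. Since $\chi_w(\SB)$ depends only on
$g$ and $n$, we get $c=c'$.

By Lemma \ref{codim} this gives $e=e'$, unless $(g,n)=(2,4)$ and
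$\{e,e'\}=\{1,2\}$. But then exactly one of $\SU_\st$ and $\SU'_\st$
would be compact. So $e=e'$, which means $d\equiv\pm d'\pmod n$.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{torelli}]
By Lemma \ref{finite}, $N=N'$ and $f$ is finite on the fibers of $h$. If
$f(\SM)$ lies in the nilpotent cone, it is one of its components, and
$\SM'$ is exceptional by Proposition \ref{nilpotent}. Then $N=3$, so
$g=n=2$. This is case (2), and Proposition \ref{example} shows that it
occurs.

Otherwise, Proposition \ref{unit} applies, and $F=u^{-1}\cdot f$ is
holomorphic on all of $\SM$. By (\ref{normalized}) and Lemma \ref{flow},
there is a $\beta$ such that $G=F\circ\tau_{-\beta}$ satisfies
$G^*\lambda'=\lambda$. The map $G$ is finite on the fibers of $h$, and
$f$ is given by (\ref{form}). Propositions \ref{iso} and
\ref{invariants} give the assertions on $G$ and on $(X,n,d)$. If $f$ is
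algebraic, then $u$ is constant. So $f$ is a bijective morphism of
normal complex varieties, and hence an isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If a morphism factors through $h$, or is as in case (2), its image has
dimension at most $N$. This gives (i).

For (ii) we may assume $\dim\SM'\leq\dim\SM$. Restrict the
biholomorphism to a slice $\SM\times\{y\}$ and project to $\SM'$. The
resulting map $f$ is injective on each fiber of $h$, because the
projection of that fiber to the Stein space $S'$ is constant. So $f$
does not factor through $h$. In case (2), the abelian variety $P_s$
would be birational to the unirational variety $f(\SU)$, which is
absurd. Hence we are in case (1).
\end{proof}

\end{document}
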